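# The structure forced by a sparse matrix logarithm, with a proof of Pavlov's dimension conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybak, Battey and Bharath describe the structure of $M=e^L$ when $L$ has whole rows or columns of zeros. We treat arbitrary zero patterns. For every pattern we find all linear constraints on $M$, and all conditional independences implied in each of their covariance parametrizations. When the diagonal of $L$ is free, we find the generic rank of every submatrix of $M$. If the pattern is also strongly connected, we show that $z$ zeros in a $p\times p$ logarithm impose exactly $\max(0,z-p+2)$ independent polynomial constraints on $M$. The symmetric case proves a conjecture of Pavlov.

## 1. Setting and previous results

Let $E_{ij}$ be the $p\times p$ matrix units. A *pattern space* $V$ is a real vector space of one of three types:

- *general* ($\sigma=0$): spanned by some of the $E_{ij}$;
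- *symmetric* ($\sigma=1$): spanned by some of the $E_{ii}$ and $E_{ij}+E_{ji}$;
- *skew* ($\sigma=-1$): spanned by some of the $E_{ij}-E_{ji}$.

Triangular patterns are of general type, so this covers every support considered in [RBB].

The digraph $G$ of $V$ has an arc $j\to i$, possibly a loop, when $L_{ij}$ is not identically zero on $V$. Paths have distinct vertices. Write $j\preceq i$ if there is a directed path from $j$ to $i$, possibly of length zero. We say $V$ has *free diagonal* if it contains every $E_{ii}$.

Let $Z(V)$ be the complex Zariski closure of $\exp V$. *Generic* means outside the zero set of a nonzero analytic function, hence almost everywhere.

**Results of Rybak, Battey and Bharath.** Their main theorem [RBB, Theorem 4.1] extends [B] and [RB]. It says that zero rows and columns of $L$ correspond to rows and columns of $e^L$ that agree with those of $I$. It gives no information when $L$ has no zero row or column. They derive one rank constraint and some conditional independences from zero rows and columns (Lemma 4.1, Proposition 5.2). They also note that, barring cancellations, entries of $e^L$ vanish exactly when there is no connecting path (Corollary 5.1).

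**Results on $Z(V)$.** Pavlov, Sturmfels and Telen [PST] introduced $Z(V)$ as the *Gibbs variety*. For a symmetric pattern with free diagonal whose graph is connected with $q$ edges, Pavlov [P, Proposition 3.5] proved $\dim Z(V)\le 2p+q-2$. He conjectured that

$$\dim Z(V)=\min\Big\{2p+q-2,\ \binom{p+1}{2}\Big\}. \tag{1}$$

He established this for trees and for $p\le4$. To my knowledge the general case has remained open. The underlying commutation equation was also studied in [DER], chiefly for patterns with zero diagonal.

## 2. New results

For a path $P$ from $j$ to $i$ of length $m\ge1$, put $E_P=E_{ij}+\sigma^mE_{ji}$. For a directed cycle $\gamma$, including loops and 2-cycles, put $E_\gamma=\sum_{k\in\gamma}E_{kk}$. Let $\overline V$ be the span of all the $E_P$ and $E_\gamma$.

Call $L$ *non-resonant* if no two distinct points of $\operatorname{spec}(L)\cup\{0\}$ differ by an element of $2\pi \mathrm i\mathbb Z$. Real symmetric and real triangular matrices are non-resonant.

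**Theorem 1 (linear constraints).** Let $V$ be any pattern space.

(a) The affine hull of $\exp V$ is $I+\overline V$.

(b) If $\overline V=V$, then for real non-resonant $L$ we have $L\in V$ if and only if $e^L\in I+V$.

(c) If $\overline V\ne V$, there are arbitrarily small real $L\notin V$ with $e^L\in I+\overline V$.

A space defined by zero rows and columns is closed under powers and so has $\overline V=V$. The equivalence in [RBB, Theorem 4.1] is this special case of (b). It needs some hypothesis such as non-resonance, since $L=2\pi(E_{12}-E_{21})$ has $e^L=I$.

Our main result concerns all polynomial constraints. Suppose $V$ has free diagonal. Let $F$ be the set of positions forced to be zero, taken unordered in the symmetric type, and let $z=|F|$. Define the $z\times(p-1)$ matrix

$$\Gamma(M)=\big((M^k)_{ij}\big)_{(i,j)\in F,\ 1\le k\le p-1}.$$

The ambient space consists of all complex matrices or all complex symmetric matrices, according to the type.

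**Theorem 2 (polynomial constraints).** Let $p\ge2$, let $V$ have free diagonal, and let $G$ be strongly connected.

(a) $\dim Z(V)=\dim V+\min(z,p-2)$. Equivalently, $Z(V)$ has codimension $\max(0,z-p+2)$. In particular, conjecture (1) is true.

(b) $Z(V)$ is an irreducible component of $\{M:\operatorname{rank}\Gamma(M)\le p-2\}$.

(c) For generic $L\in V$, the space $\{X\in V:Xe^L=e^LX\}$ has dimension $\max(2,p-z)$.

So up to $p-2$ zeros in $L$ impose no polynomial constraint on $e^L$, and each further zero lowers the dimension by one.

Part (c) gives the exact threshold for identifying the sparsity scale. For generic $\Sigma=e^L$ and $z\ge p-2$, any function $f$ with $f(\Sigma)\in V$ agrees with some $\alpha+\beta\log$ on the spectrum of $\Sigma$. This fails when $z<p-2$. For a disconnected symmetric pattern, $Z(V)$ is the product of the varieties of the components.

**Theorem 3 (rank constraints).** Let $V$ have free diagonal and let $A,B\subseteq[p]$. For generic $L\in V$, the rank of $(e^L)_{A,B}$ is the size of a maximum matching in the bipartite graph $\{(a,b)\in A\times B:b\preceq a\}$. In particular, if $G$ is strongly connected, no minor of $e^L$ vanishes identically.

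The free diagonal is needed. For the loopless digraph $1,2\to3\to4,5$, the block $(e^L)_{\{4,5\},\{1,2\}}$ has rank at most one.

For the last theorem, let $V'$ be a symmetric pattern space with free diagonal and graph $G'$. Given $C\subseteq[p]$, form the undirected graph $G_C$ from $G'$ by adding the edge $hc$ whenever $h\notin C$, $c\in C$ and $h\preceq c$ in $G$. Put $\operatorname{an}_C(i)=\{h\notin C:h\preceq i\}$.

**Theorem 4 (conditional independences).** Let $V$ be any pattern space, let $Y\sim N(0,\Sigma)$, and let $i,j\notin C$ be distinct.

(a) Let $\Sigma=e^Le^D(e^L)^\top$ with $L\in V$ and $D\in V'$. If no component of $G_C$ meets both $\operatorname{an}_C(i)$ and $\operatorname{an}_C(j)$, then $Y_i\perp Y_j\mid Y_C$ for all $(L,D)$. Otherwise this independence fails for generic $(L,D)$.

(b) For $V$ of general type and $\Sigma=e^L(e^L)^\top$, the same criterion holds with $G'$ edgeless.

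(c) For $V$ symmetric and $\Sigma=e^L$, the independence always holds if $i$ and $j$ lie in different components of $G$. Otherwise it fails generically.

This covers all five parametrizations $\Sigma_{pd},\Sigma_o,\Sigma_{lt},\Sigma_{ltu},\Sigma_{bt}$ of [RBB].

The criterion depends on $G$ only through $\preceq$. For a transitive acyclic $G$, Theorem 1(b) shows that $\Sigma_{ltu}$ is the usual Gaussian graphical model of $G$. Hence, for any acyclic $G$, the model $\Sigma_{ltu}$ implies exactly the conditional independences of the usual Gaussian model of the transitive closure of $G$.

**Scope.** Theorems 1 and 4 hold for every pattern. For free-diagonal digraphs that are not strongly connected, I obtain the rank formula (2) below for $\dim Z(V)$, but no general closed form. Estimation is not treated.

## 3. Proof of Theorem 1

(a) Differentiating $e^{tL}$ at $t=0$ shows that the affine hull is $I+\mathcal S$, where $\mathcal S=\operatorname{span}\{L^k:L\in V,\ k\ge1\}$.

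We first show $\overline V\subseteq\mathcal S$. For a path $P=(v_0,\dots,v_m)$, take
$$L=\sum_l x_l(E_{v_lv_{l-1}}+\sigma E_{v_{l-1}v_l}).$$
The coefficient of $x_1\cdots x_m$ in $L^m$ is $E_P$.

If $\gamma$ is a loop, or if $\sigma=0$, then $E_\gamma$ is the $|\gamma|$-th power of the adjacency matrix of $\gamma$. If $\sigma=\pm1$, the identity $(E_{ij}+\sigma E_{ji})^2=\sigma(E_{ii}+E_{jj})$ handles 2-cycles. For a longer cycle, $E_\gamma$ is half the sum of the matrices $E_{ii}+E_{jj}$ over its edges.

Conversely, let $L\in V$, and write $w(\omega)$ for the product of the entries of $L$ along a walk $\omega$. By cyclic symmetry, the diagonal part of $L^k$ is
$$\frac1k\sum_\omega w(\omega)\sum_{l=0}^{k-1}E_{\omega_l\omega_l},$$
summed over closed walks of length $k$. A closed walk decomposes into cycles, so this lies in $\overline V$.

For $\sigma\in\{0,1\}$ the off-diagonal part lies in $\overline V$, because $(L^k)_{ij}=0$ unless $j\preceq i$.

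For $\sigma=-1$, use the cofactor expansion
$$\sum_{k\ge0}(L^k)_{ij}\,t^{-k-1}=\sum_{P:j\to i}w(P)\frac{\chi_P(t)}{\chi(t)}.$$
Here $\chi$ is the characteristic polynomial of $L$, and $\chi_P$ is that of $L$ with the vertices of $P$ deleted. The characteristic polynomial of a skew matrix is even or odd according to its degree. So $(L^k)_{ij}\ne0$ requires a path whose length has the parity of $k$. Since $(L^k)_{ji}=(-1)^k(L^k)_{ij}$, the off-diagonal part again lies in $\overline V$.

(b) The map $\zeta\mapsto e^\zeta-1$ is injective on $\operatorname{spec}(L)\cup\{0\}$ and has nonzero derivative. Hermite interpolation of its local inverses gives a polynomial $f$ with $f(0)=0$ and $f(e^L-I)=L$. Taking real parts, we may assume $f$ is real. As $V=\mathcal S$ is closed under powers, $e^L-I\in V$ implies $L\in V$. The other implication follows from (a).

(c) The exponential is a local diffeomorphism at $0$, and $\dim\overline V>\dim V$. ∎

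## 4. Two lemmas

**Lemma 5.** Let $V$ be any pattern space. Let $L_0$ be a real matrix supported on a subdigraph of $G$ whose only cycles are loops. Then there are $L_\varepsilon\in V$ and positive diagonal matrices $\Delta_\varepsilon$ with $\Delta_\varepsilon^{-1}L_\varepsilon\Delta_\varepsilon\to L_0$ as $\varepsilon\downarrow0$.

*Proof.* Relabel so that $L_0=\Lambda+N$, with $\Lambda$ diagonal and $N$ strictly lower triangular. Put $\Delta_\varepsilon=\operatorname{diag}(\varepsilon,\dots,\varepsilon^p)$, $S=\Delta_\varepsilon N\Delta_\varepsilon^{-1}$ and $L_\varepsilon=\Lambda+S+\sigma S^\top$. The conjugated matrix differs from $L_0$ only at positions $(j,i)$ with $i>j$, where its entry is $\sigma\varepsilon^{2(i-j)}N_{ij}$. ∎

In the symmetric case, the next lemma and formula (2) are due to [PST] and [P]. We include proofs that cover both types.

**Lemma 6.** If $V$ has free diagonal, then $Z(V)$ is the Zariski closure of $\{f(X):X\in V_{\mathbb C},\ f\in\mathbb C[t]\}$. In particular, it is irreducible.

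*Proof.* One inclusion holds because $e^L$ is a polynomial in $L$. For the other, let a polynomial $\Phi$ vanish on $\exp V$.

On a small ball in $V$ around $\operatorname{diag}(1,\dots,p)$, the eigenvalues $\lambda_k(L)$ are real, simple and analytic. At the centre, $\partial\lambda_k/\partial L_{jj}=\delta_{jk}$. Hence they are linearly independent over $\mathbb Q$ for almost every $L$ in the ball.

For such an $L$, with spectral projections $\Pi_k$, write $\Phi(\sum_k x_k\Pi_k)=\sum_\alpha c_\alpha x^\alpha$. Then
$$0=\Phi(e^{tL})=\sum_\alpha c_\alpha e^{t\,\alpha\cdot\lambda}\quad\text{for all real }t.$$
The exponents are distinct, so every $c_\alpha=0$. Thus $\Phi(f(L))=0$ for every $f$. For fixed $f$ this is a polynomial identity in $L$ on a set of positive measure, so it holds on $V_{\mathbb C}$.

By Cayley–Hamilton we may take $\deg f<p$. So $Z(V)$ is the closure of a polynomial image of a vector space, and is irreducible. ∎

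## 5. Proof of Theorem 2

### Reduction to a rank

Let $\pi(M)\in\mathbb C^F$ list the entries of $M$ at the positions in $F$. Since $\pi(I)=0$,
$$\rho(M):=\operatorname{rank}\Gamma(M)=\dim\pi(\mathbb C[M]).$$
We use two other descriptions of $\rho(L)$.

- It is the dimension of the span of the rational functions $R_{ij}(t)$, $(i,j)\in F$, where $R(t)=(tI-L)^{-1}=\sum_kL^kt^{-k-1}$.
- If $L$ has simple spectrum, it is the rank of the vectors $\pi(\Pi_1),\dots,\pi(\Pi_p)$.

Let $r$ be the maximal, hence generic, value of $\rho$ on $V$.

Consider the map $(X,f)\mapsto f(X)$ on $V_{\mathbb C}\times\mathbb C[t]_{<p}$. At a generic point $(L,f)$, the matrix $M=f(L)$ has simple spectrum. If $g(X)=M$, then $X$ has simple spectrum and lies in $\mathbb C[M]=\mathbb C[L]$. Conversely, each $X\in V_{\mathbb C}\cap\mathbb C[L]$ with simple spectrum determines exactly one such $g$. The fibre therefore has dimension $\dim(V_{\mathbb C}\cap\mathbb C[L])=p-r$. By Lemma 6 and the fibre dimension theorem,

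$$\dim Z(V)=\dim V+r. \tag{2}$$

For $L\in V$ the first column of $\Gamma(L)$ is zero, so $r\le\min(z,p-2)$. We prove equality by induction on $p$. The case $p=2$ is immediate, so let $p\ge3$.

### Case 1: $G-w$ is not strongly connected for some vertex $w$

Partition $[p]\setminus\{w\}$ into nonempty sets $S$ and $T$ with no arc from $S$ to $T$. Then $L_{TS}=0$ on $V$, so $T\times S\subseteq F$. Put
$$g=(tI-L_{TT})^{-1}L_{Tw},\qquad h^\top=L_{wS}(tI-L_{SS})^{-1}.$$
The $(T,S)$ block of $(tI-L)R=I$ gives $R_{TS}=gR_{wS}$. The $(w,S)$ block of $R(tI-L)=I$ gives $R_{wS}=R_{ww}h^\top$. Hence

$$R_{TS}=R_{ww}\,gh^\top,\qquad R_{ww}\not\equiv0. \tag{3}$$

We claim that the functions $g_i$, $i\in T$, are linearly independent for generic $L$. This is an instance of structural controllability [L], and here is a direct proof.

Independence means that the matrix with columns $L_{TT}^kL_{Tw}$, $0\le k<|T|$, is nonsingular. This condition is Zariski open and invariant under diagonal conjugation of $L$.

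A path from $w$ to a vertex of $T$ cannot enter $S$. So $T\cup\{w\}$ has a spanning tree directed away from $w$. By Lemma 5, it suffices to test a matrix with unit weights on this tree and distinct diagonal entries $\lambda_k$. For that matrix, $g_i=\prod_k(t-\lambda_k)^{-1}$, where $k\ne w$ runs along the tree path from $w$ to $i$. In a nontrivial combination of the $g_i$, take a deepest vertex $i$ with nonzero coefficient. The pole at $\lambda_i$ cannot cancel, which proves the claim.

Reversing arcs gives the same claim for the $h_j$, $j\in S$.

For generic $L$, the polynomials $\det(tI-L_{TT})\,g_i$ therefore span all polynomials of degree less than $|T|$, and similarly for $S$. Their products span all polynomials of degree at most $|S|+|T|-2=p-3$. By (3), $r\ge p-2$.

### Case 2: $G-v$ is strongly connected for every vertex $v$

Choose a vertex $v$ involved in the fewest positions of $F$, say $d$ of them. Let $F'$ consist of the other $z-d$ positions. By induction, the generic rank for $G-v$ is $r'=\min(z-d,p-3)$.

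**Claim.** We have $r\ge r'$. Moreover, $r\ge r'+1$ if $d\ge1$, or if $d=0$ and $r'<z$.

To prove this, choose $L'$ in the pattern space of $G-v$ with simple spectrum, with rank $r'$, and with positive entries on all arcs. Choose $a>\|L'\|$. By the Neumann series and strong connectivity, $(aI-L')^{-1}$ is entrywise positive. Order $v$ last, and consider
$$L_\varepsilon=\begin{pmatrix}L'&\varepsilon b\\ \varepsilon c^\top&a\end{pmatrix}\in V,$$
where $c=b$ in the symmetric type.

For small $\varepsilon$ its spectrum is simple. As $\varepsilon\to0$, all but one of its spectral projections converge to those of $L'$, padded with zeros. The images of these limits under $\pi$ span a subspace $\mathcal U\subseteq\mathbb C^{F'}$ of dimension $r'$. Linear independence is an open condition, so $r\ge r'$.

The remaining projection is a nonzero multiple of
$$\Xi_\varepsilon=\begin{pmatrix}\varepsilon^2x_\varepsilon y_\varepsilon^\top&\varepsilon x_\varepsilon\\ \varepsilon y_\varepsilon^\top&1\end{pmatrix},$$
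where $x_\varepsilon\to x=(aI-L')^{-1}b$ and $y_\varepsilon^\top\to y^\top=c^\top(aI-L')^{-1}$. To obtain $r\ge r'+1$, it suffices to make a rescaling of $\pi(\Xi_\varepsilon)$ converge to a vector outside $\mathcal U$.

- If $d\ge1$, give $b$ and $c$ the entry $1$ at every allowed position. Both are nonzero by strong connectivity, so $x$ and $y$ are entrywise positive. The limit of $\varepsilon^{-1}\pi(\Xi_\varepsilon)$ is then nonzero on $F\setminus F'$, so it lies outside $\mathcal U$.
- If $d=0$, then $x$ and $y$ can be any real vectors, subject to $x=y$ in the symmetric type. Here $\varepsilon^{-2}\pi(\Xi_\varepsilon)\to(x_iy_j)_{(i,j)\in F}$. These vectors span $\mathbb C^F$, so one of them lies outside $\mathcal U$ when $r'<z$.

This proves the claim. There are now three possibilities.

- If $d=0$, the claim gives $r\ge\min(z,r'+1)=\min(z,p-2)$.
- If $d=1$, it gives $r\ge\min(z-1,p-3)+1=\min(z,p-2)$.
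- If $d\ge2$, minimality of $d$ gives $2z\ge pd$. Then $z-d\ge d(p-2)/2\ge p-2$, so $r'=p-3$ and $r\ge p-2$.

This completes the induction and proves (a). Substituting $\dim V=p+q$ and $z=\binom p2-q$ gives (1).

### Parts (b) and (c)

Take a generic $L\in V$. Then $M=e^L$ has simple spectrum, and its commutant is $\mathbb C[M]=\mathbb C[L]$. This meets $V_{\mathbb C}$ in dimension $p-r=\max(2,p-z)$, which proves (c).

Let $\mathcal Y=\{M:\rho(M)\le p-2\}$. Since $\mathbb C[e^X]\subseteq\mathbb C[X]$ for all $X$, we have $Z(V)\subseteq\mathcal Y$. If $z\le p-2$, both sets are the whole ambient space.

Otherwise $\rho(M)=p-2$. Write $L=\sum_{k=0}^{p-1}c_kM^k$. Then $(c_1,\dots,c_{p-1})$ spans $\ker\Gamma(M)$. Every $M'\in\mathcal Y$ near $M$ also has $\rho(M')=p-2$, so $\Gamma(M')$ has a kernel vector $c'$ near $(c_1,\dots,c_{p-1})$.

The matrix $X=c_0I+\sum_{k\ge1}c_k'(M')^k$ lies in $V_{\mathbb C}$. It is near $L$, so it has simple spectrum. Since $M'$ commutes with $X$, it is a polynomial in $X$, and Lemma 6 gives $M'\in Z(V)$. Thus $\mathcal Y$ and the irreducible variety $Z(V)$ coincide near $M$, which proves (b). ∎

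## 6. Proof of Theorem 3

The upper bound holds because $(e^L)_{ab}=0$ unless $b\preceq a$. For the lower bound, we may assume that $A$ and $B$ are perfectly matched. We must show $\det(e^L)_{A,B}\not\equiv0$.

Paths realizing the matching form a nonnegative integer flow with net outflow $\mathbf 1_B-\mathbf 1_A$. Subtract cycles until its support $G_0$ is acyclic. The remaining flow decomposes into paths from $b_l$ to $a_l$, where the $b_l$ enumerate $B\setminus A$ and the $a_l$ enumerate $A\setminus B$. By Lemma 5, it suffices to treat the general-type space $V_0$ with the arcs of $G_0$ and free diagonal.

Take $L=\operatorname{diag}(\lambda)+\varepsilon N$, with $N$ supported on $G_0$. Choose $\lambda_{a_l}=\lambda_{b_l}=\theta_l$, with no other coincidences among the $\lambda_k$. Since $G_0$ is acyclic,
$$(tI-L)^{-1}_{ij}=\sum_{P:j\to i}w(P)\prod_{k\in P}(t-\lambda_k)^{-1}.$$
Let $J_l$ be the coefficient of $(t-\theta_l)^{-2}$ in the Laurent expansion of the resolvent at $\theta_l$. It is a polynomial in $L$.

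Only paths through $b_l$ and then $a_l$ contribute to $J_l$. Splitting them at these two vertices gives
$$J_l=\gamma_l\,u_lv_l^\top,\qquad u_l=e_{a_l}+O(\varepsilon),\quad v_l=e_{b_l}+O(\varepsilon),$$
where $\gamma_l=(J_l)_{a_lb_l}$ and the $e_k$ are the standard basis vectors.

Distinct paths contribute distinct monomials in the entries of $N$. So we can fix $N$ such that every $\gamma_l$ is a nonzero polynomial in $\varepsilon$. By Lemma 6, $I+\sum_lJ_l/\gamma_l\in Z(V_0)$ for small $\varepsilon>0$. Letting $\varepsilon\to0$ gives
$$I+\sum_lE_{a_lb_l}\in Z(V_0).$$
The $A\times B$ submatrix of this matrix is a permutation matrix. Hence the minor does not vanish identically on $\exp V_0$. ∎

## 7. Proof of Theorem 4

Let $H=[p]\setminus C$. Where the inverse exists, which is generically, put
$$W=\big((e^{-L})_{HH}\big)^{-1},\qquad Q=(e^{-L})_{[p],H}\,W.$$
Note that $Q_{HH}=I$.

**Lemma 7.** Let $h\in H$. The entry $W_{kh}$ for $k\in H$, or $Q_{kh}$ for $k\in C$, vanishes identically if $h\not\preceq k$. It is generically nonzero if $h\preceq k$.

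*Proof.* Matrices supported on a reflexive transitive relation form an algebra closed under inversion. This gives the first statement.

Now let $h=v_0\to\dots\to v_m=k$ be a path, with adjacency matrix $L_0$. Diagonal conjugation of $L$ only rescales the entries of $W$ and $Q$. Also $\det(e^{-L_0})_{HH}=1$. By Lemma 5, it suffices to check nonvanishing at $L_0$.

Put $\xi(t)=e^{tL_0}Qe_h$. Then
$$\xi_H(0)=e_h,\qquad \xi_C(1)=0,\qquad \xi_H(1)=We_h.$$
We have $\xi_{v_0}\equiv1$ and $\xi_{v_l}'=\xi_{v_{l-1}}$. For $l\ge1$, the function $\xi_{v_l}$ vanishes at $0$ if $v_l\in H$, and at $1$ if $v_l\in C$. By induction, it is strictly monotone on $[0,1]$ and has no zero in $(0,1)$. It is therefore nonzero at the other endpoint. For $l=m$, that value is the required entry. ∎

The next lemma uses the familiar avoided crossing of eigenvalues.

**Lemma 8.** The variety $Z(V')$ contains every real symmetric matrix that has at most one nonzero off-diagonal pair within each component of $G'$, and none between components.

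*Proof.* Since $Z(V')$ is a product over components, assume $G'$ is connected. Fix $a\ne b$, and let $N$ be the symmetric adjacency matrix of a path from $a$ to $b$. Consider $\operatorname{diag}(\lambda)+\varepsilon N$, where $\lambda_a=\tau$, $\lambda_b=-\tau$, $\tau\in[-1,1]$, and the other $\lambda_k$ are distinct integers at least $2$.

An irreducible symmetric tridiagonal matrix has simple spectrum. So for small $\varepsilon>0$, the projections $\Pi_1,\Pi_2$ for the two smallest eigenvalues have rank one and are continuous in $\tau$. As $\varepsilon\to0$, uniformly in $\tau$, we have $\Pi_1+\Pi_2\to E_{aa}+E_{bb}$, and the other projections tend to the other $E_{kk}$.

Moreover, $(\Pi_1)_{aa}$ tends to $1$ at $\tau=-1$ and to $0$ at $\tau=1$. Given $\phi\in(0,\pi/2)$, we can therefore choose $\tau(\varepsilon)$ with $(\Pi_1)_{aa}=\cos^2\phi$. Along a subsequence, $\Pi_1\to uu^\top$ with $u=e_a\cos\phi\pm e_b\sin\phi$. Both signs occur, since conjugation by a diagonal sign matrix preserves $V'$.

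By Lemma 6, $Z(V')$ contains all linear combinations of $uu^\top$, $E_{aa}+E_{bb}$ and the other $E_{kk}$. Varying $\phi$ and taking the closure proves the lemma. ∎

**Proof of (a).** Put $K=e^{-D}$ and $\Theta=Q^\top KQ$. Then

$$\operatorname{cov}(Y_H\mid Y_C)=\big((\Sigma^{-1})_{HH}\big)^{-1}=W\Theta^{-1}W^\top. \tag{4}$$

The left side is analytic on all of $V\times V'$. So we need only decide whether its $(i,j)$ entry vanishes identically.

By Lemma 7, $\Theta$ is block diagonal along the components of $G_C$, and row $i$ of $W$ is supported on $\operatorname{an}_C(i)$. This proves the independence assertion.

Conversely, suppose some component meets both sets. Fix a generic $L$ as in Lemma 7. Write $a\sim b$ when $a\ne b$ lie in the same component of $G'$, and add all such edges to $G_C$. In the resulting graph, take a shortest path from $\operatorname{an}_C(i)$ to $\operatorname{an}_C(j)$. This path is induced, so it contains at most two vertices from each component of $G'$. Let $H_0=\{h_0,\dots,h_s\}$ list its vertices in $H$, in order.

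Now treat $K$ as a variable in (4). Give it diagonal entries $\kappa_k$, with $\kappa_c=0$ for $c\in C$ off the path. Give it entries $K_{ab}=K_{ba}=y_{ab}$ on the path edges with $a\sim b$, and zeros elsewhere. By Lemma 8, $K\in Z(V')$.

For $h,h'\in H_0$ we have
$$\Theta_{hh'}=\sum_{k,k'}Q_{kh}K_{kk'}Q_{k'h'}.$$
In a nonzero term, $k$ is $h$ or a neighbour of $h$ on the path lying in $C$. The same holds for $k'$ and $h'$, and $k,k'$ are equal or adjacent. Hence $\Theta_0=\Theta_{H_0H_0}$ is tridiagonal.

Edges within $H$ or within $C$ are $\sim$ edges, and no two $\sim$ edges are consecutive. So, up to reversal, the segment between consecutive $h,h'\in H_0$ has one of four forms, with $c,c'\in C$:

| Segment | Variable | Its coefficient in $\Theta_{hh'}$ |
|---|---|---|
| $h\sim h'$ | $y_{hh'}$ | $1$ |
| $h\preceq c\succeq h'$ | $\kappa_c$ | $Q_{ch}Q_{ch'}$ |
| $h\sim c\succeq h'$ | $y_{hc}$ | $Q_{ch'}$ |
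| $h\preceq c\sim c'\succeq h'$ | $y_{cc'}$ | $Q_{ch}Q_{c'h'}$ |

All these coefficients are nonzero by Lemma 7. For $h\in H$, the variable $\kappa_h$ enters $\Theta$ only as a summand of $\Theta_{hh}$. So for generic values of the variables, $\Theta_0$ is invertible and
$$(\Theta_0^{-1})_{h_0h_s}=\pm\frac{\prod_{l=1}^s\Theta_{h_{l-1}h_l}}{\det\Theta_0}\ne0.$$

Let $\kappa_h\to\infty$ for all $h\in H\setminus H_0$. Then $\Theta^{-1}\to\Theta_0^{-1}\oplus0$. By minimality, $h_0$ is the only vertex of the path in $\operatorname{an}_C(i)$, and $h_s$ is the only one in $\operatorname{an}_C(j)$. Therefore
$$(W\Theta^{-1}W^\top)_{ij}\to W_{ih_0}\,(\Theta_0^{-1})_{h_0h_s}\,W_{jh_s}\ne0.$$
The polynomial $K\mapsto\big(W\operatorname{adj}(Q^\top KQ)W^\top\big)_{ij}$ is thus nonzero somewhere on $Z(V')$, hence somewhere on $\exp V'$. This proves (a).

**Proof of (b).** For diagonal $D$, put $\Delta=e^{D/2}$ and $\tilde L=\Delta^{-1}L\Delta\in V$. Then $e^Le^D(e^L)^\top=\Delta\,e^{\tilde L}(e^{\tilde L})^\top\Delta$. Rescaling variables preserves conditional independence, so (b) follows from (a).

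**Proof of (c).** Here $\operatorname{cov}(Y_H\mid Y_C)=W$, and Lemma 7 applies directly. ∎
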